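\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbf{k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\pos}{pos}

\title{Updating Persistence in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{vineyard algorithm} of Cohen-Steiner, Edelsbrunner, and Morozov updates the barcode of a filtration with $n$ simplices in $O(n)$ time when two consecutive simplices are transposed. For general complexes, this has been the best known bound since 2006. We show that linear time is not necessary. After $O(n^\omega)$ preprocessing, where $\omega$ is the exponent of matrix multiplication, our deterministic data structure handles each transposition in worst-case time $O(n^{\omega/3})=O(n^{0.791})$. If the transpositions are known in advance, the cost per transposition drops to $O(n^{(\omega-1)/2})=O(n^{0.686})$. In particular, the vineyard of a straight-line homotopy can be computed in time $O(n^{2.686})$ rather than $O(n^3)$. Our offline algorithm loosely resembles the barcode template scheme that Lesnick and Wright introduced for querying fibered barcodes. In both of our algorithms, we replace the reduced matrix by small \emph{local templates}, each of which serves a whole range of filtration orders.
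\end{abstract}

\section{Introduction}

\subsection{Overview}
Persistent homology summarizes a filtered simplicial complex by a barcode. In many applications, one has a family of filtrations of the same complex. The family may be indexed by time, by a direction in Euclidean space, or by a line in the parameter plane of a bifiltration. As the index moves, the order of the simplices changes by transpositions of consecutive simplices. Cohen-Steiner, Edelsbrunner, and Morozov \cite{CEM} showed how to update the barcode in $O(n)$ time per transposition, where $n$ is the number of simplices. Their algorithm has become a standard subroutine; see Section~\ref{sec:related}.

The algorithm of \cite{CEM} maintains a reduced form of the boundary matrix, and storing a reduced matrix explicitly makes a linear cost hard to avoid. For example, take a matrix with $r$ rows and two columns, one consisting of ones and the other having a single one in the last row. Every exchange of the two columns changes the number of non-zero entries of the reduced matrix by $r-1$. On the other hand, an exchange of two consecutive rows or columns alters at most two pivots. This raises the following question:
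\begin{quote}
\emph{Can the barcode be updated in time sublinear in $n$?}
\end{quote}
The answer is known to be yes for graphs \cite{DHP}. To our knowledge, the question has remained open for general complexes, even if one allows amortization and knows all transpositions in advance. In this paper, we answer it affirmatively, for all complexes and over all fields.

The rest of this introduction states the problem in terms of matrices, explains the idea of our solution, gives the main results, and reviews related work.

\subsection{The Persistence Pairing}\label{sec:pairing}
Let $Q$ be an $r\times c$ matrix over a field $\K$. Let $\rho(i,j)$ be the rank of the submatrix with rows $i+1,\dots,r$ and columns $1,\dots,j$. We say that row $i$ and column $j$ are \emph{paired} if
\begin{equation}\label{eq:pairing}
\rho(i-1,j)-\rho(i,j)-\rho(i-1,j-1)+\rho(i,j-1)=1.
\end{equation}
By the Pairing Uniqueness Lemma of \cite{CEM}, the pairs are exactly the positions of the pivots found by the standard persistence algorithm. If $Q$ is the boundary matrix of a filtration, or an ordered presentation of a 1-parameter persistence module, then the barcode is read from the pairing by replacing indices with their grades.

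A \emph{swap} exchanges two consecutive rows or two consecutive columns of $Q$. A transposition of simplices amounts to two swaps of the boundary matrix. Our problem is to keep the pairing of $Q$ in an array while swaps are performed.

\subsection{Local Templates}
The augmented arrangement of Lesnick and Wright \cite{LW15,LW25} rests on the following idea. Subdivide the parameter space into regions on which an ordered partition of the generators and relations stays fixed. Then store one \emph{template} per region, from which all barcodes over that region can be read. Lesnick and Wright use vineyard updates to compute their templates. We borrow their term for the small arrays that we use to perform the updates, and our offline algorithm likewise stores one template per region.

A sequence of swaps has three natural coordinates: a row position, a column position, and a time. A box in these coordinates partitions the rows into three ordered blocks, namely the rows that stay before the box, those that visit it, and those that stay after it. The same goes for the columns. Eliminating the outer blocks leaves a small matrix, the template of the box, which determines every pair inside the box. We arrange the boxes in a hierarchy and compute each template from that of its parent. There are few large boxes, and among the small ones we need essentially only those through which a pair actually passes.

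If the swaps are not known in advance, we cannot predict which rows will visit a box. However, in $D^2$ swaps only $O(D)$ rows can travel a distance of order $D$ or more. We keep complete data for these rows, and a template with $O(D)$ entries for each of the others. A template is allowed to hold wrong information about distant rows. We correct it when such a row comes close.

\subsection{Main Results}
We work on a RAM in which operations in $\K$ take constant time. For a fixed finite field, this is the usual word RAM. Fix $\omega\in(2,3)$ such that $n\times n$ matrices over $\K$ can be multiplied in $O(n^\omega)$ time. The numerical exponents below use $\omega=2.372$ \cite{ADVXXZ}. Both of our algorithms are deterministic.

\begin{theorem}\label{thm:online}
Let $Q$ be a matrix with a total of $n$ rows and columns. After $O(n^\omega)$ preprocessing, we can maintain the pairing of $Q$ under an online sequence of swaps, using $O(n^2)$ memory and worst-case time
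\[O(n^{\omega/3})=O(n^{0.791})\]
per swap.
\end{theorem}

\begin{theorem}\label{thm:offline}
Given such a matrix $Q$ and a sequence of $m$ swaps, we can compute the initial pairing and all of its changes in total time
\[O\big(n^\omega+m\,n^{(\omega-1)/2}\big)=O\big(n^{2.372}+m\,n^{0.686}\big).\]
\end{theorem}

Let $\psi_0,\psi_1$ be real functions on the simplices of a complex, each monotone with respect to the face relation, and let $\psi_t=(1-t)\psi_0+t\psi_1$. The \emph{vineyard} of this homotopy is the family of barcodes of $\psi_t$ for $t\in[0,1]$. It is encoded by the initial pairing and the list of its changes, with their times. The algorithm of \cite{CEM} computes it in $O(n^3)$ time.

\begin{corollary}\label{cor:vineyard}
On a real RAM, the vineyard of a straight-line homotopy on a complex with $n$ simplices can be computed in time $O(n^{(3+\omega)/2})=O(n^{2.686})$.
\end{corollary}

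We prove Theorem~\ref{thm:offline} and Corollary~\ref{cor:vineyard} in Section~\ref{sec:offlinecost}, and Theorem~\ref{thm:online} in Section~\ref{sec:onlinecost}.

\begin{remark}
Any subcubic matrix multiplication algorithm gives sublinear updates. With Strassen's algorithm, the two exponents per swap are below $0.936$ and $0.904$. We prove no lower bound, and we do not know whether our exponents are optimal. Our algorithms do not maintain explicit representative cycles, and we make no claim about their practical performance.
\end{remark}

\subsection{Related Work}\label{sec:related}

\subsubsection*{Updating Persistence}
Busaryev, Dey, and Wang \cite{BDW} and Piekenbrock and Perea \cite{PP} group transpositions into longer moves, and Luo and Nelson \cite{LN} update a decomposition under an arbitrary permutation. These methods work with explicit reduced matrices, and they do not give a sublinear worst-case bound per transposition. See also \cite{CGLNR,Shared} for recent work on reusing reductions. Much faster updates are possible for special complexes. Dey, Hou, and Parsa \cite{DHP} handle a transposition in a graph filtration in $O(\log n)$ time, and Cultrera di Montesano et al.~\cite{CEHO} maintain the persistence of a time series.

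\subsubsection*{Uses of Vineyard Updates}
Vineyard updates are used to compute augmented arrangements \cite{LW25}, persistence diagram bundles \cite{Hickok}, the matching distance \cite{BK}, and distances between persistent homology transforms \cite{KW}. Our results can replace them wherever only the pairing is needed. For instance, for a presentation of size $m$ on a grid of size $\kappa$, the construction in \cite{LW25} performs $O(m^2\kappa)$ swaps that are known in advance. Theorem~\ref{thm:offline} therefore lowers the term $m^3\kappa$ in its running time to $m^{2.686}\kappa$. Distance computations also have to maintain a matching between barcodes, which our results do not accelerate.

\subsubsection*{Fast and Dynamic Linear Algebra}
A single barcode can be computed in $O(n^\omega)$ time \cite{MMS,MS}. In computer algebra, the pairing appears as the rank profile matrix, or as the permutation in a Bruhat decomposition \cite{DPS,Mal}. Dynamic algorithms for the inverse or the rank of a matrix \cite{BNS,FF,Sankowski} support more general updates than swaps, but take superlinear time. From them we borrow the strategy of postponing work and periodically recomputing with fast matrix multiplication.

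We also use three other known techniques. Shrinking an offline problem by contracting and deleting inactive elements is the method of Eppstein's algorithm for dynamic minimum spanning trees \cite{Eppstein}. Our hierarchy of boxes is an elementary relative of Chazelle's hierarchical cuttings \cite{Chazelle}. Finally, we obtain worst-case bounds by global rebuilding \cite{Overmars}.

\subsection{Outline}
Section~\ref{sec:prelim} restates the problem in terms of two flags in a vector space. Section~\ref{sec:hierarchy} defines the hierarchy of templates for a known sequence of swaps, and Section~\ref{sec:query} uses it to prove Theorem~\ref{thm:offline}. Section~\ref{sec:online} describes the online data structure. Section~\ref{sec:onlinecost} bounds its cost and proves Theorem~\ref{thm:online}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Fast Elimination}
We use the following standard results as black boxes.

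\begin{proposition}\label{prop:fast}
Each of the following can be computed deterministically in $O(n^\omega)$ time.
\begin{enumerate}[label=(\roman*)]
\item A row echelon form of a matrix with at most $n$ rows and at most $n$ columns \cite{JPS}.
\item For an invertible $n\times n$ matrix $A$, a permutation matrix $P$ and invertible upper triangular matrices $X,Y$ with $AY=XP$, together with $X^{-1}$ and $Y^{-1}$ \cite{DPS,Mal}.
\end{enumerate}
\end{proposition}

\subsection{Pairs of Flags}
Let $V$ be a vector space of dimension $n\geq2$, with ordered bases $\F=(f_1,\dots,f_n)$ and $\G=(g_1,\dots,g_n)$. We treat $\F$ and $\G$ as disjoint sets of labeled vectors. Let $F_i$ be the span of $f_1,\dots,f_i$, with $F_i=0$ for $i\leq0$ and $F_i=V$ for $i\geq n$. Define $G_j$ likewise. For $f\in\F$, let $f^*\colon V\to\K$ be the coordinate function of $f$ with respect to $\F$. It does not depend on the order of $\F$.

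An ordered basis $(e_1,\dots,e_n)$ of $V$ is \emph{adapted to $\F$} if $e_1,\dots,e_i$ span $F_i$ for every $i$.

\begin{definition}
A \emph{common basis} is a basis $(e_1,\dots,e_n)$ adapted to $\F$, together with a permutation $\pi$, such that moving each $e_i$ to position $\pi(i)$ gives a basis adapted to $\G$.
\end{definition}

Proposition~\ref{prop:fast}\,(ii) provides a common basis. Indeed, if the columns of $A$ are the $\F$-coordinates of $g_1,\dots,g_n$, then the columns of $X$ are the $\F$-coordinates of such a basis. The columns of $Y$ are the $\G$-coordinates of the same vectors, in the order adapted to $\G$.

For any common basis, $\dim(F_i\cap G_j)$ is the number of $a\leq i$ with $\pi(a)\leq j$. Hence $\pi(i)=j$ if and only if
\begin{equation}\label{eq:mixed}
\dim(F_i\cap G_j)-\dim(F_{i-1}\cap G_j)-\dim(F_i\c\cap G_{j-1})+\dim(F_{i-1}\cap G_{j-1})=1.
\end{equation}
In particular, $\pi$ depends only on $\F$ and $\G$.

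\begin{lemma}\label{lem:test}
We have $\pi(i)=j$ if and only if the images $\bar f_i,\bar g_j$ of $f_i,g_j$ in $V/(F_{i-1}+G_{j-1})$ are non-zero and proportional.
\end{lemma}
\begin{proof}
Substitute $\dim(F_a\cap G_b)=a+b-\dim(F_a+G_b)$ into \eqref{eq:mixed}. The left side becomes $\dim\langle\bar f_i\rangle+\dim\langle\bar g_j\rangle-\dim\langle\bar f_i,\bar g_j\rangle$.
\end{proof}

A \emph{swap of $\F$ at $i$}, for $1\leq i<n$, exchanges the vectors in positions $i$ and $i+1$. Swaps of $\G$ are defined in the same way.

\begin{lemma}\label{lem:reduction}
Maintaining the pairing of an $r\times c$ matrix $Q$ under swaps reduces to maintaining $\pi$ under swaps of $\F$ and $\G$, with $n=r+c$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_c$ and $v_1,\dots,v_r$ be the standard bases of $\K^c$ and $\K^r$. In $V=\K^c\oplus\K^r$, take
\[\F=(u_1,\dots,u_c,v_1,\dots,v_r),\qquad \G=(u_1+Qu_1,\dots,u_c+Qu_c,v_1,\dots,v_r).\]
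For $0\leq i\leq r$ and $0\leq j\leq c$, the space $F_{c+i}\cap G_j$ is isomorphic to
\[\{x\in\langle u_1,\dots,u_j\rangle\mid Qx\in\langle v_1,\dots,v_i\rangle\},\]
which has dimension $j-\rho(i,j)$. Comparing \eqref{eq:pairing} and \eqref{eq:mixed}, we see that row $i$ is paired with column $j$ if and only if $\pi(c+i)=j$. This argument does not use the order of the first $c$ vectors of $\F$, or of the last $r$ vectors of $\G$. Thus we can simulate a swap of rows $i,i+1$ by a swap of $\F$ at $c+i$, and a swap of columns $j,j+1$ by a swap of $\G$ at $j$.
\end{proof}

From now on we work with $\F$, $\G$, and $\pi$. The roles of the two bases are symmetric, with $\pi^{-1}$ in place of $\pi$.

\subsection{Updating a Common Basis}
The next lemma is the case analysis of \cite{CEM}, in the language of flags.

\begin{lemma}\label{lem:swap}
Consider a swap of $\F$ at $i$. Let $\alpha=f_i^*(e_i)$ and $\beta=f_i^*(e_{i+1})$, taken before the swap. Then $\alpha\neq0$, and we obtain a common basis after the swap as follows.
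\begin{enumerate}[label=(\roman*)]
\item If $\beta=0$ or $\pi(i)<\pi(i+1)$, replace $(e_i,e_{i+1})$ by $(e_{i+1}-\frac{\beta}{\alpha}e_i,\ e_i)$, and exchange the values $\pi(i)$ and $\pi(i+1)$.
\item Otherwise, replace $(e_i,e_{i+1})$ by $(e_i-\frac{\alpha}{\beta}e_{i+1},\ e_{i+1})$, and leave $\pi$ unchanged.
\end{enumerate}
In the order adapted to $\G$, either nothing changes, or a multiple of one vector is added to a later vector.
\end{lemma}
\begin{proof}
Since $e_i\in F_i\setminus F_{i-1}$, we have $\alpha\neq0$. The swap replaces $F_i$ by $F_{i+1}\cap\ker f_i^*$ and leaves the other subspaces alone. In both cases the new $e_i$ lies in this subspace, and the new pair spans the same plane as the old pair. Hence the new basis is adapted to the new order of $\F$.

Now consider the order adapted to $\G$. If $\beta=0$, nothing changes. In case (i) with $\beta\neq0$, a multiple of the vector in position $\pi(i)$ is added to the vector in the later position $\pi(i+1)$. In case (ii), a multiple of the vector in position $\pi(i+1)$ is added to the vector in the later position $\pi(i)$. Such additions keep a basis adapted to $\G$.
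\end{proof}

\section{The Template Hierarchy}\label{sec:hierarchy}
In this section and the next, a sequence of $m$ swaps of $\F$ and $\G$ is given. The \emph{times} are $0,\dots,m$. The $t^{\mathrm{th}}$ swap leads from time $t-1$ to time $t$, and $\pi_t$ is the permutation at time $t$. A swap \emph{occurs within} an interval of times if the interval contains the times both before and after it.

Let $L=\lceil\log_2n\rceil$. The hierarchy has levels $\ell=0,\dots,L$. When discussing level $\ell$, we write $b=2^\ell$.

\subsection{Windows and Strips}
We give the construction for $\F$. It is carried out separately for $\G$.

Set $s_0=0$. For $0<\ell<L$, choose $s_\ell\in\{s_{\ell-1},\,s_{\ell-1}+2^{\ell-1}\}$ so as to minimize the number of swaps of $\F$ at indices congruent to $s_\ell$ modulo $2^\ell$. The \emph{cuts} of level $\ell<L$ are $0$, $n$, and the integers between them that are congruent to $s_\ell$ modulo $2^\ell$. The cuts of level $L$ are $0$ and $n$. Passing to the next level at least halves the number of swaps at cuts. So, counting both bases together,
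\begin{equation}\label{eq:cuts}
\text{at most $m/b$ swaps take place at cuts of level $\ell$.}
\end{equation}

Consecutive cuts $a<a'$ of level $\ell$ bound a \emph{window} $\{a+1,\dots,a'\}$ of positions. A vector enters or leaves this window only through a swap at $a$ or $a'$. Each window has at most $b$ positions, and for $\ell<L$ there are at most $n/b+2\leq3n/b$ windows. The single window of level $L$ splits into at most three windows of level $L-1$. Every other window of positive level splits into at most two windows of the level below.

\begin{definition}
A \emph{strip} is a pair consisting of a window and an interval of times, constructed as follows. The only strip of level $L$ consists of all positions and all times. Given a strip $(\hat I,\hat\tau)$ of level $\ell+1$ and a window $I\subset\hat I$ of level $\ell$, consider the swaps that occur within $\hat\tau$ at the two cuts bounding $I$. Split $\hat\tau$ at every $b^{\mathrm{th}}$ such swap. For each resulting piece $\tau$, the pair $(I,\tau)$ is a strip of level $\ell$, with \emph{parent} $(\hat I,\hat\tau)$.
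\end{definition}

Let $N_\ell$ be the number of strips of level $\ell$, for both bases together.

\begin{lemma}\label{lem:strips}
For $\ell<L$, we have $N_\ell\leq 6n/b+4m/b^2$.
\end{lemma}
\begin{proof}
A cut bounds at most two windows, so by \eqref{eq:cuts} there are at most $2m/4^\ell$ splits at level $\ell$. Thus $N_{L-1}\leq6+2m/4^{L-1}$, and $N_\ell\leq2N_{\ell+1}+2m/4^\ell$ for $\ell<L-1$. Since $2^{L-1}<n$, it follows that
\[N_\ell\leq 6\cdot2^{L-1-\ell}+\sum_{k\geq\ell}2^{k-\ell}\,\frac{2m}{4^k}\leq\frac{6n}{b}+\frac{4m}{b^2}.\qedhere\]
\end{proof}

Let $\sigma=(I,\tau)$ be a strip. Let $C(\sigma)$ be the set of vectors of $\F$ whose position lies in $I$ at some time in $\tau$. Let $B(\sigma)$ be the set of vectors that lie before $I$ at all times in $\tau$. Vectors move by one position at a time, so all remaining vectors lie after $I$ throughout $\tau$. Thus $\sigma$ determines an ordered partition of $\F$ into three blocks.

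Fewer than $b$ swaps at the cuts bounding $I$ occur within $\tau$, and each brings one vector into $I$. Hence
\begin{equation}\label{eq:visitors}
|C(\sigma)|<2b.
\end{equation}
If $\hat\sigma$ is the parent of $\sigma$, the definitions give
\begin{equation}\label{eq:nested}
C(\sigma)\subset C(\hat\sigma),\qquad B(\hat\sigma)\subset B(\sigma)\subset B(\hat\sigma)\cup C(\hat\sigma).
\end{equation}

\subsection{Cells and Templates}
A \emph{cell} of level $\ell$ is a pair $\Delta=(\sigma,\sigma')$ of strips of level $\ell$, one for $\F$ and one for $\G$, whose time intervals intersect. We identify $\Delta$ with the box of triples $(i,j,t)$ such that $i$ lies in the window of $\sigma$, $j$ lies in the window of $\sigma'$, and $t$ lies in both time intervals. The cells of each level partition the set of all triples. The \emph{parent} of $\Delta$ is the pair of parents of $\sigma$ and $\sigma'$. Write
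\[B(\Delta)=B(\sigma)\sqcup B(\sigma'),\qquad C(\Delta)=C(\sigma)\sqcup C(\sigma').\]

\begin{definition}
A \emph{template} for $\Delta$ is a matrix with columns indexed by $C(\Delta)$ and with at most $|C(\Delta)|$ rows, whose columns satisfy exactly the same linear relations as the images of the vectors of $C(\Delta)$ in $V/\langle B(\Delta)\rangle$.
\end{definition}

For the cell of level $L$, the coordinates of all $2n$ vectors form a template. By \eqref{eq:visitors}, a template of level $\ell$ has at most $4b$ rows and at most $4b$ columns.

\begin{lemma}\label{lem:child}
Let $\Delta$ be a cell of level $\ell<L$ with parent $\hat\Delta$. Given a template $T$ for $\hat\Delta$ and the sets $C=C(\Delta)$ and $Z=B(\Delta)\setminus B(\hat\Delta)$, we can compute a template for $\Delta$ in $O(b^\omega)$ time.
\end{lemma}
\begin{proof}
By \eqref{eq:nested}, $Z$ and $C$ index disjoint sets of columns of $T$. Apply Proposition~\ref{prop:fast}\,(i) to the matrix $(T_Z\mid T_C)$ formed by these columns, and discard the zero rows. The result has the form
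\[\begin{pmatrix}T_1&T_2\\0&T_3\end{pmatrix},\]
where $T_1$ and $T_3$ have full row rank. In particular, $T_3$ has at most $|C|$ rows. Since $T_1$ is surjective, $T_3x=0$ if and only if $T_Cx$ lies in the column space of $T_Z$. As $T$ is a template, this holds if and only if the combination of the vectors of $C$ with coefficients $x$ lies in $\langle Z\cup B(\hat\Delta)\rangle=\langle B(\Delta)\rangle$. So $T_3$ is a template for $\Delta$.
\end{proof}

\begin{lemma}\label{lem:leaf}
A template for the cell of level $0$ containing $(i,j,t)$ determines in constant time whether $\pi_t(i)=j$.
\end{lemma}
\begin{proof}
At level $0$ each window is a single position, and no swap at its cuts occurs within a strip. So for this cell $\Delta$, we have $C(\Delta)=\{f_i,g_j\}$ and $\langle B(\Delta)\rangle=F_{i-1}+G_{j-1}$, where the orders are taken at time $t$. Now apply Lemma~\ref{lem:test}.
\end{proof}

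\section{Querying the Template Hierarchy}\label{sec:query}

\subsection{The Query Procedure}
We first construct all strips and all sets $C(\sigma)$, making one pass through the swaps for each level, from the top down. The pass for level $\ell$ takes $O(n+m+bN_\ell)$ time, so by Lemma~\ref{lem:strips} the total is $O((n+m)\log n)$. We also compute $\pi_0$, using Proposition~\ref{prop:fast}\,(ii). No template is computed yet, except that of level $L$.

We then go through the swaps in order. As we do so, we maintain the positions of all vectors and the current strip over each window.

Suppose that the $t^{\mathrm{th}}$ swap is a swap of $\F$ at $i$; swaps of $\G$ are symmetric. Let $j=\pi_{t-1}(i+1)$. By Lemma~\ref{lem:swap}, either $\pi_t=\pi_{t-1}$, or the values at $i$ and $i+1$ are exchanged. The second case holds if and only if $\pi_t(i)=j$.

To decide this, we \emph{visit} the cells containing $(i,j,t)$, from level $L$ down to level $0$. Whenever a visited cell has no stored template, we compute one by Lemma~\ref{lem:child} and store it. The set $Z$ required there consists of the vectors of $C(\hat\Delta)\setminus C(\Delta)$ that currently lie before the corresponding window of $\Delta$, so it is found in $O(b)$ time. At level $0$, Lemma~\ref{lem:leaf} gives the answer.

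Templates are stored in a table with one slot for each pair of windows of the same level, which makes $O(n^2)$ slots in all. A slot holds the latest template computed for its two windows, along with the name of its cell. Distinct cells with the same windows have disjoint time intervals, and time only moves forward. Hence no template is computed twice.

\subsection{Complexity of the Queries}\label{sec:offlinecost}
We need two bounds on the number of visited cells. The first is useful at high levels and the second at low levels.

\begin{lemma}\label{lem:allcells}
For $\ell<L$, there are $O(n^2/b^2+mn/b^3)$ cells of level $\ell$.
\end{lemma}
\begin{proof}
Given a cell, choose one of its two strips whose time interval starts last. The other strip contains that starting time, so it is determined by its window. Hence there are at most $N_\ell\cdot3n/b$ cells, and Lemma~\ref{lem:strips} applies.
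\end{proof}

\begin{lemma}\label{lem:visited}
For $\ell<L$, the procedure visits $O(n+m/b)$ distinct cells of level $\ell$.
\end{lemma}
\begin{proof}
Call a cell \emph{occupied} if it contains a triple of the form $(i,\pi_t(i),t)$. To count the occupied cells, place $n$ tokens at the points $(i,\pi_0(i))$, and let them follow the graph of $\pi_t$. By Lemma~\ref{lem:swap}, a swap of $\F$ at $i$ either moves no token, or exchanges the first coordinates of the two tokens with first coordinates $i$ and $i+1$. The same holds for swaps of $\G$ and second coordinates.

A token enters a new cell of level $\ell$ only when it crosses a cut of level $\ell$, or when one of its two strips ends. By \eqref{eq:cuts}, there are at most $2m/b$ crossings. A strip holds at most $b$ tokens when it ends. Therefore the number of occupied cells is at most
\[n+2m/b+bN_\ell=O(n+m/b).\]

Now consider the cell of level $\ell$ visited for a swap of $\F$ at $i$. It contains $(i,j,t)$, where $j=\pi_t(i)$ or $j=\pi_t(i+1)$. If $i$ is not a cut of level $\ell$, then the cell also contains $(i+1,j,t)$, so it is occupied. The same argument applies to swaps of $\G$. By \eqref{eq:cuts}, at most $m/b$ visited cells are unoccupied.
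\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
By Lemma~\ref{lem:reduction}, it suffices to bound the cost of the procedure above. Apart from computing templates, it takes $O(n^\omega+m\log n)$ time. Each template of level $\ell$ costs $O(b^\omega)$. By Lemma~\ref{lem:visited}, the levels with $b\leq\sqrt n$ cost
\[\sum_{b\leq\sqrt n}O\big(nb^\omega+mb^{\omega-1}\big)=O\big(n^{1+\omega/2}+m\,n^{(\omega-1)/2}\big).\]
By Lemma~\ref{lem:allcells}, the remaining levels cost
\[\sum_{\sqrt n<b<n}O\big(n^2b^{\omega-2}+mn\,b^{\omega-3}\big)=O\big(n^\omega+m\,n^{(\omega-1)/2}\big).\]
Both sums run over powers of two, and we have used $2<\omega<3$. Since $1+\omega/2\leq\omega$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vineyard}]
Order the simplices by $\psi_0$, breaking ties first by $\psi_1$ and then by dimension. The functions $t\mapsto\psi_t(\sigma)$ are affine, so any two of them cross at most once. The function of a simplex never crosses that of one of its faces. Repeatedly transpose a consecutive pair of simplices that crosses next, using a priority queue. This produces at most $\binom n2$ transpositions in $O(n^2\log n)$ time, and every intermediate order is a filtration. Each transposition is two swaps of the boundary matrix, so Theorem~\ref{thm:offline} applies with $m=O(n^2)$.
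\end{proof}

\section{Updating Without Lookahead}\label{sec:online}
We now turn to swaps that arrive one at a time. Lemma~\ref{lem:swap} needs only two coordinates of the common basis for each swap. We will keep the common basis implicitly, in a form that makes these two coordinates available.

\subsection{The One-Sided Problem}
Consider a single ordered basis $\F$ and a basis $(e_1,\dots,e_n)$ adapted to it. We want to support three operations.
\begin{itemize}
\item $\mathsf{Read}(i)$: return $f^*(e_i)$ and $f^*(e_{i+1})$, where $f$ is the vector of $\F$ currently in position $i$.
\item $\mathsf{Swap}(i,E)$: swap $\F$ at $i$, and replace $(e_i,e_{i+1})$ by $(e_i,e_{i+1})E$. Here $E$ is an invertible $2\times2$ matrix, and we are promised that the new basis is adapted to the new order.
\item $\mathsf{Add}(i,i',\lambda)$, for $i<i'$: replace $e_{i'}$ by $e_{i'}+\lambda e_i$.
\end{itemize}
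We call the last two operations \emph{updates}.

\begin{proposition}\label{prop:onesided}
Let $1\leq D\leq2n$ be an integer. Suppose we are given the matrix $X$ whose columns are the initial $\F$-coordinates of $e_1,\dots,e_n$, together with $X^{-1}$. After $O(n^2)$ initialization, we can support up to $D^2$ updates in worst-case time $O(D)$ each, and reads in constant time, using $O(n^2)$ memory.
\end{proposition}

We describe the data structure and show its correctness in this section. Its cost is analyzed in Section~\ref{sec:onlinecost}.

For $f\in\F$, let $\pos(f)$ be its current position and $o(f)$ its initial position. The \emph{age} of $f$ is the number of $\mathsf{Swap}$ operations that have moved it. We call $f$ \emph{young} if its age is less than $2D$, and \emph{old} otherwise. Thus
\begin{equation}\label{eq:young}
|\pos(f)-o(f)|<2D\qquad\text{for young }f.
\end{equation}
The ages sum to at most $2D^2$, so at most $2D$ vectors have age at least $D$.

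Let $e_1^*,\dots,e_n^*$ be the basis dual to the current $e_1,\dots,e_n$. An update replaces the row $(e_1,\dots,e_n)$ by $(e_1,\dots,e_n)M$, for a matrix $M$ that differs from the identity in at most four entries. The values of a fixed linear functional on the $e_i$ form a row vector, which is multiplied on the right by $M$. The coordinates of a fixed vector form a column, which is multiplied on the left by $M^{-1}$. In either case, we can \emph{apply the update} to such an array in constant time.

\subsection{Complete Data for Old Vectors}
We record all updates in a log. Each $s\in\F$ has two arrays $x_s$ and $y_s$, initially its row of $X$ and its column of $X^{-1}$. It also has a pointer that marks how much of the log has been applied to these arrays. The entries of the log beyond the pointer are \emph{pending} for $s$. When no entry is pending, we have
\begin{equation}\label{eq:complete}
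x_s[i]=s^*(e_i),\qquad y_s[i]=e_i^*(s)\qquad\text{for all }i.
\end{equation}
The update procedure below ensures that \eqref{eq:complete} holds whenever $s$ is old.

\subsection{Templates for Young Vectors}
For a young vector $f$, put
\[h(f)=o(f)+2D,\qquad H(f)=o(f)+6D.\]
The \emph{template} of $f$ is an array $z_f$ with $z_f[i]=0$ for $i>H(f)$. It defines the linear functional
\[\varphi_f=\sum_i z_f[i]\,e_i^*,\]
which serves as a stand-in for $f^*$. Initially, $z_f$ is the row of $X$ belonging to $f$, with the entries beyond position $H(f)$ set to zero.

\begin{definition}
A vector $s\in\F$ is \emph{guarded} by $f$ if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\pos(s)\leq h(f)$;
\item $s$ is young and $o(s)\leq o(f)+4D$.
\end{enumerate}
\end{definition}

By \eqref{eq:young}, every vector guarded by $f$ lies in $F_{H(f)}$. We will maintain the following invariant:
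\begin{equation}\label{eq:invariant}
\varphi_f(s)=f^*(s)\qquad\text{whenever $f$ is young and $s$ is guarded by $f$.}
\end{equation}
It holds initially, because then $\varphi_f$ and $f^*$ agree on $F_{H(f)}$. The value of $\varphi_f$ on an unguarded vector may be arbitrary.

\subsection{The Update Procedure}
An update is processed in four steps. In Steps 2--4, all positions, ages, and subspaces are those after the update.
\begin{enumerate}
\item Append the update to the log, and adjust the positions and ages.
\item For each $s$ of age at least $D$, apply the next pending log entry to $x_s$ and $y_s$, if there is one. If the current update moved $s$, apply $D$ further pending entries, or all of them if fewer remain.
\item For each young $f$, apply the update to $z_f$, and then set all entries of $z_f$ beyond position $H(f)$ to zero.
\item Suppose that the update is $\mathsf{Swap}(i,E)$, that the vector $s$ now in position $i$ is old, and that there is a young $f$ with $h(f)=i$. Compute
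\[\varepsilon=\sum_k z_f[k]\,y_s[k],\]
and subtract $\varepsilon\,x_s[k]$ from $z_f[k]$ for all $k$ with $i\leq k\leq \min(H(f),n)$.
\end{enumerate}
There is at most one $f$ as in Step 4, since $h$ is injective. To answer $\mathsf{Read}(i)$, let $f$ be the vector in position $i$. We return entries $i$ and $i+1$ of $x_f$ if $f$ is old, and of $z_f$ if $f$ is young.

\subsection{Correctness of the Update Procedure}

\begin{lemma}\label{lem:old}
After Step 2 of each update, \eqref{eq:complete} holds for every old $s$.
\end{lemma}
\begin{proof}
At the end of the update in which $s$ reaches age $D$, at most $D^2$ entries are pending for $s$. Every later update appends one entry and applies at least one, so the number of pending entries never grows again. Every later update that moves $s$ lowers this number by $D$ or makes it zero. Hence the number is zero once $s$ has age $2D$.
\end{proof}

\begin{lemma}\label{lem:invariant}
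Each update preserves the invariant \eqref{eq:invariant}. Moreover, after Step 3 and after Step 4, every young $f$ satisfies $z_f[k]=0$ for all $k\leq o(f)-2D$.
\end{lemma}
\begin{proof}
Let $f$ be young after the update, and hence also before it. Applying the update to $z_f$ does not change the functional $\varphi_f$. Setting the entries beyond $H(f)$ to zero changes $\varphi_f$ by a combination of the $e_k^*$ with $k>H(f)$, and these vanish on $F_{H(f)}$. Therefore, after Step 3 we have $\varphi_f(s)=f^*(s)$ for every $s$ that is guarded by $f$ both before and after the update.

Suppose that $s$ is guarded by $f$ after the update but not before. A vector that satisfies (b) after the update also satisfied it before. So $s$ satisfies (a) but not (b), and it has just moved from position $h(f)+1$ to position $h(f)$. If $s$ were young, then \eqref{eq:young} would give
\[o(s)<h(f)+2D=o(f)+4D,\]
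so that (b) would hold. Thus $s$ is old, and it is the vector treated in Step 4.

It remains to check the effect of Step 4 when it is carried out for $f$ and $s$. By Lemma~\ref{lem:old}, the number $\varepsilon$ equals $\varphi_f(s)$. Since $s$ is in position $i$, the functional $s^*$ vanishes on $F_{i-1}$, so $x_s[k]=0$ for $k<i$. Hence Step 4 subtracts from $\varphi_f$ a functional that agrees with $\varepsilon s^*$ on $F_{H(f)}$. This leaves the value of $\varphi_f$ unchanged on every guarded vector other than $s$, and it makes $\varphi_f(s)=0$. As $s$ is old and $f$ is young, we have $s\neq f$, and so $f^*(s)=0$ too. This proves \eqref{eq:invariant}.

For the last claim, consider a vector $s$ with $\pos(s)\leq o(f)-2D$. It is guarded by $f$ both before and after the update, and it differs from $f$ by \eqref{eq:young}. So $\varphi_f(s)=0$ after Step 3 and after Step 4. Such vectors span $F_{o(f)-2D}$, which contains $e_k$ for all $k\leq o(f)-2D$. Hence $z_f[k]=\varphi_f(e_k)=0$ for these $k$.
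\end{proof}

\begin{lemma}\label{lem:read}
$\mathsf{Read}(i)$ returns the correct values.
\end{lemma}
\begin{proof}
Let $f$ be the vector in position $i$. If $f$ is old, this follows from Lemma~\ref{lem:old}. If $f$ is young, then $i+1\leq h(f)$ by \eqref{eq:young}, so $e_i$ and $e_{i+1}$ lie in $F_{h(f)}$. This subspace is spanned by vectors guarded by $f$. By \eqref{eq:invariant}, $\varphi_f$ and $f^*$ agree on it.
\end{proof}

\section{Complexity of Online Updates}\label{sec:onlinecost}

\begin{proof}[Proof of Proposition~\ref{prop:onesided}]
Correctness is Lemma~\ref{lem:read}, and reads clearly take constant time. Table~\ref{tab:cost} lists the cost of each step of an update.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{Data touched} & \textbf{Time}\\
\midrule
1. Logging & one log entry, at most two vectors & $O(1)$\\
2. Replaying the log & at most $2D$ vectors of age at least $D$ & $O(D)$\\
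3. Updating templates & $O(1)$ entries in each of $O(D)$ templates & $O(D)$\\
4. Correcting a template & $O(D)$ entries of one template & $O(D)$\\
\bottomrule
\end{tabular}
\caption{Cost of the steps of an update}\label{tab:cost}
\end{table}

For Step 2, we keep the vectors of age at least $D$ in a list. There are at most $2D$ of them, and at most two are moved by the update. So at most $4D$ log entries are applied, each in constant time.

By Lemma~\ref{lem:invariant}, and by the initial definition of $z_f$, the only entries of $z_f$ that can be non-zero are those with index $k$ in the range
\[o(f)-2D<k\leq o(f)+6D.\]
We store only these. An update changes only the entries with index $i$ or $i+1$ (for a $\mathsf{Swap}$) or $i'$ (for an $\mathsf{Add}$). Each index lies in the range of at most $8D$ vectors $f$. These vectors have consecutive initial positions, so we can enumerate them directly. Hence Step 3 takes $O(D)$ time. Step 4 handles a single template, which has at most $8D$ stored entries.

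The arrays $x_s$, $y_s$, $z_f$ and the log occupy $O(n^2+nD+D^2)=O(n^2)$ memory, and they can be initialized in $O(n^2)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
By Lemma~\ref{lem:reduction}, it suffices to maintain $\pi$ under swaps of $\F$ and $\G$. Let $D$ be the least even integer with $D\geq n^{\omega/3}$.

We first handle $D^2$ swaps. Compute a common basis by Proposition~\ref{prop:fast}\,(ii), and store $\pi$ and $\pi^{-1}$ in arrays. Set up two copies of the data structure of Proposition~\ref{prop:onesided}. The first is for $\F$, and is initialized with $X$ and $X^{-1}$. The second is for $\G$, with the common basis in the order adapted to $\G$, and is initialized with $Y$ and $Y^{-1}$. We call the result an \emph{instance}. Building an instance takes $O(n^\omega)=O(D^3)$ time.

For a swap of $\F$ at $i$, one $\mathsf{Read}$ on the first copy gives the numbers $\alpha$ and $\beta$ of Lemma~\ref{lem:swap}. That lemma then determines the new $\pi$. It also expresses the change of the common basis as one $\mathsf{Swap}$ on the first copy and at most one $\mathsf{Add}$ on the second. Swaps of $\G$ are symmetric. So an instance processes up to $D^2$ swaps, in worst-case time $O(D)$ each.

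To handle arbitrarily many swaps, divide them into \emph{periods} of $D^2/2$ swaps, and buffer the swaps of the current period. The instance built during preprocessing serves the first period. While one instance serves a period, we prepare its successor in the background, as follows.

During the first half of the period, we build a new instance for the orders that held at the start of the period. The background process knows these orders because it keeps its own copy of them, which it advances using the buffer. Spread over $D^2/4$ swaps, the construction costs $O(D)$ per swap. During the second half, we feed the swaps of the period to the new instance, two for each arriving swap. This also costs $O(D)$ per swap.

At the end of the period, the new instance is up to date and has processed $D^2/2$ swaps. It can therefore serve the next period without exceeding its limit of $D^2$. The two instances may hold different common bases, but they hold the same $\pi$, by \eqref{eq:mixed}.

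Thus every swap takes $O(D)=O(n^{\omega/3})$ time in the worst case. At most two instances exist at any time, so the memory used is $O(n^2)$.
\end{proof}

\end{document}
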